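\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\DeclareMathOperator{\len}{len}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mB}{\mathscr{B}}
\newcommand{\mG}{\mathscr{G}}

\title{Synchronization Games of Cubic Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $k$-synchronization game on a finite automaton, Alice plays letters, Bob replies with words of length less than $k$, and Alice tries to make the resulting word reset the automaton. For games that Alice wins on automata with $n$ states, the known bounds on the maximum length were quadratic from below and cubic from above. We prove that this maximum is $\Theta(n^3)$, uniformly for $2\le k\le n^2/1000$. The range of $k$ is optimal up to a constant factor, because the maximum is known to be $n-1$ when $k\ge\binom n2$. For each fixed $k\ge2$, games of cubic length occur already on binary automata with reset threshold~$2$. This answers a question of Lipin and Volkov. It also determines the order of the maximum length of the original game of Fominykh, Martyugin and Volkov.
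\end{abstract}

\maketitle

\section{Introduction}

\subsection{Automata}
By an \emph{automaton} $\mA=(Q,\Sigma)$ we mean a complete deterministic finite automaton with state set $Q$ and alphabet $\Sigma$. We write $q{\cdot}w$ for the state to which a word $w\in\Sigma^*$ takes a state $q$. A word that takes all states to the same state is a \emph{reset word}. An automaton with such a word is \emph{synchronizing}, and the length of its shortest reset word is its \emph{reset threshold}.

\v{C}ern\'y \cite{Cerny} constructed automata with $n$ states and reset threshold $(n-1)^2$, and the conjecture named after him says that no larger value is possible. The classical upper bound $(n^3-n)/6$ is due to Pin \cite{Pin} and Frankl \cite{Frankl}. Its leading coefficient was lowered by Szyku\l a \cite{Sz18} and Shitov \cite{Shitov}; see \cite{Sz26} for a recent survey.

\subsection{Synchronization games}
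Fix a positive integer $k$. The \emph{$k$-game} on $\mA$, introduced by Lipin and Volkov \cite{LV}, has two players. Alice starts, and each of her moves is a letter. Bob replies to each move with a word of length at most $k-1$, possibly empty. Alice wins as soon as the concatenation of everything played so far is a reset word.

If Alice can force a win, $\mA$ is called an \emph{$A_k$-automaton}. We then denote by $\len_k(\mA)$ the least number of her moves that guarantees a win, and we put
\[
G_k(n):=\max\{\len_k(\mA) : \mA \text{ is an $A_k$-automaton with $n$ states}\}.
\]
For $k=1$ Bob is silent, so the \v{C}ern\'y conjecture is the statement $G_1(n)=(n-1)^2$.

The $k$-games descend from the game of Fominykh, Martyugin and Volkov \cite{FMV}, in which every reply of Bob is exactly one letter. We call it the \emph{original game}. Winning strategies on special classes of automata are studied in \cite{FHH,FHHV}.

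\subsection{Earlier results on the length of games}
When Alice wins the original game on an automaton with $n$ states, she needs at most $\binom n2(n-2)+1$ moves \cite[Corollary~3]{FMV}. A quadratic number of moves may be necessary even if the reset threshold is $2$ \cite[Theorem~6]{FMV}. Moreover, a quadratic upper bound for games on automata with reset threshold $2$ would imply a quadratic bound on the reset thresholds of all synchronizing automata \cite[Corollary~7]{FMV}.

The same gap between quadratic and cubic bounds was left in \cite{LV} for $k$-games. On the other hand, games against a sufficiently strong opponent are short. If $k\ge\binom n2$, then on every $A_k$-automaton with $n$ states Alice wins even against replies of unrestricted length \cite[Theorem~5.2]{LV}, and she does so in at most $n-1$ moves \cite[Theorem~3.6]{LV}. This bound is attained, so
\begin{equation}\label{eq:collapse}
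G_k(n)=n-1\quad\text{for } k\ge\tbinom n2 .
\end{equation}
Lipin and Volkov ask whether $G_k(n)$ grows faster than every quadratic function for some fixed $k\ge2$ \cite[Question~4]{LV}.

\subsection{Our contribution}
We show that $G_k(n)$ is cubic for every fixed $k\ge 2$. It remains cubic when $k$ grows with $n$, up to a constant fraction of the threshold in \eqref{eq:collapse}.

\begin{theorem}\label{thm:main}
If $n\ge100$ and $2\le k\le n^2/1000$, then
\[
\frac{n^3}{25000}\le G_k(n)\le\frac{n^3-n}{6}.
\]
\end{theorem}

The automata used for Theorem~\ref{thm:main} have $O(n^3)$ letters. For fixed $k$, two letters suffice.

\begin{theorem}\label{thm:binary}
For all $k\ge2$ and $m\ge3$, there is an $A_k$-automaton $\mB_{k,m}$ with two letters, $2k(3m+1)$ states and reset threshold $2$ such that $\len_k(\mB_{k,m})\ge m^3-m$.
\end{theorem}

\begin{corollary}\label{cor:original}
For every $m\ge3$, there is an automaton with three letters, $12m+4$ states and reset threshold $2$ on which Alice wins the original game but needs at least $m^3-m$ moves.
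\end{corollary}

In particular, the hypothesis of \cite[Corollary~7]{FMV} is false, so a quadratic bound on reset thresholds cannot be obtained in that way. Our results concern the length of games only. They give no new bound on reset thresholds, and they do not settle the problem, also raised in \cite{LV}, of a quadratic bound on the reset thresholds of $A_k$-automata.

Two ingredients of our constructions are borrowed. One is the familiar use of two cycles of coprime lengths to keep two states apart for quadratically many steps; see, for instance, the example of O\.zarowski reported in \cite[Section~2.3]{Sz26}. The other is the idea, from \cite[Theorem~6]{FMV}, of dictating Bob's replies by the threat of an immediate reset. In that construction Bob has no real choice. Here he has one, and he uses it to undo every premature attempt of Alice to merge two states. As a result, the same two cycles must be traversed again for each of linearly many merges. For Theorem~\ref{thm:main} we also need a delay mechanism with $O(n)$ states that occupies Bob for exactly $k-1$ letters, even when $k$ is quadratic in $n$.

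\subsection{Prerequisites}
The lower bounds use only the Chinese remainder theorem. The upper bound uses a theorem of Frankl, stated in Section~\ref{sec:pairs}.

\section{Tokens and pairs}\label{sec:pairs}

\subsection{Localization}
We use the board representation of \cite{FMV,LV}. Initially there is a token on every state. Each letter played moves all tokens along its transitions, and tokens that arrive at the same state \emph{merge} into one. Alice wins when a single token remains. The following observation is \cite[Lemma~2]{FMV} and \cite[Lemma~2.3]{LV}.

\begin{lemma}\label{lem:local}
Alice wins the $k$-game on $\mA$ if and only if, for any two states, she can force tokens placed on these states to merge.
\end{lemma}

Indeed, a winning strategy merges any two tokens, and conversely Alice may deal with one pair of tokens at a time.

For lower bounds we \emph{mark} some of the initial tokens and ignore the others. A token obtained by a merge is marked if one of its constituents was. The game is not over as long as two marked tokens remain.

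\subsection{The upper bound}
The argument of Pin and Frankl carries over to games. It rests on the following theorem of Frankl \cite{Frankl}. \emph{Let $S_1,\dots,S_t$ be $s$-element subsets of an $n$-element set, and let $D_1,\dots,D_t$ be $2$-element sets such that $D_i\subseteq S_i$ for all $i$ and $D_i\nsubseteq S_j$ for $j<i$. Then $t\le\binom{n-s+2}{2}$.}

\begin{proposition}\label{prop:upper}
For all $k\ge1$ and $n\ge2$, we have $G_k(n)\le(n^3-n)/6$.
\end{proposition}

\begin{proof}
Consider an $A_k$-automaton with $n$ states. The \emph{level} of a pair of distinct states is the least number of moves in which Alice, moving first, can force the tokens on this pair to merge. Let Alice always choose an occupied pair of least level and play an optimal letter for it. After Bob's reply, either some tokens have merged or the least level of an occupied pair has decreased.

Let $S_1,\dots,S_t$ be the successive sets of occupied states at those turns of Alice at which exactly $s$ tokens remain. Let $D_i\subseteq S_i$ be the pair that she chooses. For $j<i$, the level of $D_i$ is less than the level of every pair in $S_j$, so $D_i\nsubseteq S_j$. By Frankl's theorem, the total number of her moves is at most
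\[
\sum_{s=2}^n\binom{n-s+2}{2}=\frac{n^3-n}{6}.\qedhere
\]
\end{proof}

\subsection{The clock}
Both constructions contain two \emph{rings} of states,
\[
P:=\{p_i: i\in\mathbb Z_m\}\quad\text{and}\quad P':=\{p'_j: j\in\mathbb Z_{m+1}\}.
\]
\emph{Rotating} them means adding $1$ to every index. Put $N:=m(m+1)$. Every pair consisting of one state from each ring has the form $\{p_t,p'_t\}$ for a unique $t\in\{0,\dots,N-1\}$, where the indices are reduced modulo $m$ and $m+1$, respectively. We call $t$ the \emph{reading} of the pair. A rotation increases the reading by $1$ modulo $N$.

\section{Cubic games on binary automata}\label{sec:binary}

\subsection{An auxiliary game}
Let $m\ge3$. Let $X$ be the union of the two rings and a \emph{store} $\{s_i:i\in\mathbb Z_m\}$, so that $|X|=3m+1$. We define three transformations of $X$. The permutation $\rho$ adds $1$ to the index of every element. For $\delta\in\{0,1\}$, the transformation $\lambda_\delta$ acts by
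\[
s_0\mapsto p_1,\qquad s_1\mapsto p'_1,\qquad
p_i\mapsto s_0\ (i\ne0),\qquad p'_j\mapsto s_1\ (j\ne0),\qquad
p_0,p'_0\mapsto s_\delta,
\]
and fixes $s_2,\dots,s_{m-1}$.

The auxiliary game is played with tokens on $X$. In each round Alice either applies $\rho$ or calls for an \emph{exchange}. In the latter case Bob chooses $\delta$, and $\lambda_\delta$ is applied.

\begin{lemma}\label{lem:auxA}
In the auxiliary game, Alice can force any two tokens to merge.
\end{lemma}

\begin{proof}
We distinguish four cases.

(a) \emph{The tokens are on the same ring.} Since the ring has at least three elements, Alice can apply $\rho$ until neither token has index $0$. An exchange then merges them.

(b) \emph{The tokens are on different rings.} Alice applies $\rho$ until they reach $p_0$ and $p'_0$. An exchange merges them for either value of $\delta$.

(c) \emph{One token is in the store and the other is on $P'$.} As $m$ and $m+1$ are coprime, a power of $\rho$ takes the tokens to $s_2$ and $p'_1$. An exchange takes them to $s_2$ and $s_1$, then $\rho^{m-1}$ takes them to $s_1$ and $s_0$. One more exchange leads to case (b).

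(d) \emph{One token is in the store and the other is in the store or on $P$.} Alice brings the first token to $s_1$ and calls for an exchange. This token moves to $P'$, while the other ends up on $P$ or in the store. Thus case (b) or (c) applies.
\end{proof}

\begin{lemma}\label{lem:auxB}
Place $m$ marked tokens on the store. In the auxiliary game, Bob can ensure that merging all of them takes at least $m^3-m$ rounds.
\end{lemma}

\begin{proof}
Bob chooses $\delta=1$ if $p'_0$ holds a marked token, and $\delta=0$ otherwise.

An exchange removes all tokens from the rings and puts at most one new token on each. Hence no ring ever holds two marked tokens. With Bob's choice of $\delta$, a marked token on $P'$ always goes to $s_1$. A marked token on $P$ goes to $s_0$, unless both $p_0$ and $p'_0$ hold marked tokens. No token from the store is sent to $s_0$ or $s_1$. Therefore marked tokens merge only in an exchange at which $p_0$ and $p'_0$ both hold marked tokens, and then their number drops by exactly one.

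The two tokens in question were placed on $p_1$ and $p'_1$ by the preceding exchange. So $\rho$ has been applied at least $N-1$ times since that exchange. Each of the $m-1$ merges thus uses at least $N$ rounds of its own, and $(m-1)N=m^3-m$.
\end{proof}

\subsection{Encoding by two letters}
Let $k\ge2$. The automaton $\mB_{k,m}$ has the state set $X\times\{1,\dots,2k\}$, and we call the second coordinate the \emph{phase}. The letters $a$ and $b$ act as follows:
\[
(x,i){\cdot}a:=\begin{cases}
(x\rho,1)&\text{if } i=k,\\
(x\lambda_0,1)&\text{if } i=2k-1,\\
(x\lambda_1,1)&\text{if } i=2k,\\
(s_0,1)&\text{otherwise};
\end{cases}
\qquad
(x,i){\cdot}b:=\begin{cases}
(x,i+1)&\text{if } i<2k,\\
(x,2)&\text{if } i=2k.
\end{cases}
\]
Phases other than $k$, $2k-1$ and $2k$ are called \emph{fatal}, because $a$ merges all tokens in such a phase. Phase $1$ is fatal, so $a^2$ is a reset word. Neither letter is a reset word, and hence the reset threshold is $2$.

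\begin{proof}[Proof of Theorem~\ref{thm:binary}]
\emph{Alice wins.} She opens with $a$. From then on all tokens have a common phase. We may assume that Bob never plays $a$ in a fatal phase and never ends a reply in a fatal phase, since otherwise he loses by Alice's next move.

After each $a$ of Alice the phase is $1$. The phases $1,\dots,k-1$ are fatal, so Bob must reply with $b^{k-1}$, and Alice is to move in phase $k$.

In phase $k$, Alice can apply $\rho$ to the first coordinates by playing $a$. She can also play $b$, which leads to phase $k+1$. The phases $k+1,\dots,2k-2$ are fatal, so Bob's reply must begin with $b^{k-2}$, and at most one letter follows. The reply $b^{k-2}a$ ends in the fatal phase $1$. Thus the reply is $b^{k-2+\delta}$ with $\delta\in\{0,1\}$, and Alice now applies $\lambda_\delta$ by playing $a$.

In either case Bob has to restore phase $k$. So Alice can simulate the auxiliary game, and she wins by Lemma~\ref{lem:auxA}, merging the tokens one pair at a time.

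\emph{Bob delays.} Mark the $m$ tokens on the states $(s_i,k)$. They always have a common phase. Bob replies as follows, where $\delta$ is the value prescribed by Lemma~\ref{lem:auxB} for the current first coordinates of the marked tokens.
\[
\begin{array}{c|c|c|c}
\text{phase before}&\text{Alice's letter}&\text{Bob's reply}&\text{phase after}\\ \hline
k,\ 2k-1,\ 2k& a& b^{k-1}& k\\
k& b& b^{k-2+\delta}& 2k-1+\delta\\
2k-1& b& b^{k-1}& k\\
2k& b& b^{k-2}& k
\end{array}
\]
All replies have length less than $k$, and the letter $a$ is never played when the marked tokens are in a fatal phase. Their first coordinates change only when Alice plays $a$. Each such move performs one round of the auxiliary game in which Bob follows the strategy of Lemma~\ref{lem:auxB}. Hence Alice needs at least $m^3-m$ moves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
Add to $\mB_{2,m}$ a third letter acting as the identity. The reset threshold remains $2$. Alice uses her strategy for the $2$-game, treating the new letter as an empty reply. Bob uses his strategy, playing the new letter in place of the empty word and in reply to the new letter.
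\end{proof}

\section{Cubic games against long replies}\label{sec:long}

The automaton $\mB_{k,m}$ has $2k$ copies of every element of $X$, so its lower bound is only of order $(n/k)^3$. To remove the dependence on $k$, we give up the common phase. Instead, every letter that takes tokens off the rings sends them to a region where Alice can merge them with any other token in one move. Evacuating this region takes exactly $k-1$ letters. Thus Bob has just enough time to repair such a letter when Alice plays it, and he is one letter short when he plays it himself.

\subsection{The construction}
Let $m\ge2$ and $2\le k\le m^2/2$. Define integers $h$ and $e$ by
\[
h:=\begin{cases}0&\text{if } k\le4m,\\[2pt]
\bigl\lfloor\frac{k-1-2m}{m+1}\bigr\rfloor&\text{if } k>4m,\end{cases}
\qquad e:=k-1-(m+1)h.
\]
Then
\begin{equation}\label{eq:parameters}
\text{either } h=0 \text{ and } 1\le e\le 4m-1,\quad\text{or}\quad 1\le h\le m/2 \text{ and } 2m\le e\le3m.
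\end{equation}

The state set of the automaton $\mG_{k,m}$ consists of the following parts:
\begin{itemize}
\item the rings $P$ and $P'$;
\item the \emph{store} $s_0,\dots,s_{2m}$;
\item three \emph{tracks}: $x_0,\dots,x_h$; \ $y_0,\dots,y_m$; \ and $z_0,\dots,z_{m+h}$;
\item three \emph{lanes}, formed by states $\bar x_t$, $\bar y_t$, $\bar z_t$ with $1\le t\le e-1$;
\item the \emph{trap}, a nonempty set of arbitrary size with a distinguished state $\theta$.
\end{itemize}
The track states $\bar x_0:=x_h$, $\bar y_0:=y_0$ and $\bar z_0:=z_h$ are called \emph{gates}. Let $H$ be the union of the tracks, the lanes and the trap. There are $6m+2h+3e+2$ states outside the trap, and by \eqref{eq:parameters} this number is at most $18m-1$. So the size of the trap can be chosen to give $\mG_{k,m}$ any number $n\ge18m$ of states.

In the following list, each letter fixes all states on which its action is not specified. There are three kinds of \emph{weak} letters.
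\begin{enumerate}
\item[(W1)] The letter $r$ rotates the rings.
\item[(W2)] The letters $u$ and $v$ are present only if $h\ge1$. They act on the store and the tracks according to the table
\[
\begin{array}{c|cccc}
& s_i& x_i& y_i& z_i\\ \hline
u& s_{i-1}& x_i& y_{i-1}& z_{i-1}\\
v& s_{i+m}& x_{i+1}& y_{i+m}& z_{i+m+1}
\end{array}
\]
in which a symbol whose index is out of range stands for $\theta$.
\item[(W3)] For $i,j,l\in\{1,\dots,m\}$, the \emph{exit letter} $f_{i,j,l}$ sends $\bar x_t,\bar y_t,\bar z_t$ to $\bar x_{t+1},\bar y_{t+1},\bar z_{t+1}$, respectively, for $0\le t<e-1$. It sends $\bar x_{e-1},\bar y_{e-1},\bar z_{e-1}$ to $s_i,s_j,s_l$, respectively. It sends every track state that is not a gate to $\theta$.
\end{enumerate}
There are two kinds of \emph{strong} letters.
\begin{enumerate}
\item[(S1)] For distinct $i,j\in\{0,\dots,2m\}$, the \emph{loading letter} $\ell_{i,j}$ acts by
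\[
s_i\mapsto p_0,\qquad s_j\mapsto p'_0,\qquad P\to\{y_0\},\qquad P'\to\{z_0\},\qquad H\to\{\theta\}.
\]
\item[(S2)] Let $Y$ be either a set consisting of one state outside $H$, or a pair $\{p_t,p'_t\}$ with $N-k\le t\le N-1$. The letter $g_Y$ acts by
\[
H\cup Y\to\{x_0\},\qquad P\setminus Y\to\{y_0\},\qquad P'\setminus Y\to\{z_0\}.
\]
\end{enumerate}
Note that weak letters fix the trap pointwise, and that every strong letter merges any two tokens in $H$.

\subsection{The delay lemma}
The states $x_0,y_0,z_0$ are called \emph{entrances}.

\begin{lemma}\label{lem:delay}
Place two tokens on distinct entrances, and suppose that a word $w$ takes them to two distinct states outside $H$. Then $|w|\ge k-1$. If $|w|=k-1$, then both tokens end in the store.
\end{lemma}

\begin{proof}
\emph{Step 1: words of weak letters.} Suppose that a word of weak letters takes a token from an entrance to a state outside $H$. The token never enters the trap. Hence it stays on its track until the first exit letter, and at that moment it is at the gate. It leaves $H$ at the $e$-th exit letter and remains in the store afterwards.

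Let $\alpha$ and $\beta$ be the numbers of occurrences of $u$ and $v$ before the first exit letter. For tokens starting at $x_0$, $y_0$ and $z_0$, being at the gate means, respectively, that
\[
\beta=h,\qquad m\beta-\alpha=0,\qquad (m+1)\beta-\alpha=h.
\]
Any two of these equations give $\beta=h$ and $\alpha=mh$. Thus a word of weak letters that takes tokens from two distinct entrances to states outside $H$ has length at least $(m+1)h+e=k-1$, and it leaves both tokens in the store.

\emph{Step 2: one token in the store.} We claim that a word of weak letters that takes tokens from $x_0$ and $s_i$ to states outside $H$ has length at least $k-1-e$. If $h=0$, this number is $0$. Let $h\ge1$, and define $\alpha$ and $\beta$ as above. The first token gives $\beta=h$. The second token avoids the trap, so $i+m\beta-\alpha\le2m$, whence $\alpha\ge mh-2m$. Since $e\ge2m$, the length of the word is at least
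\[
\alpha+\beta+e\ge(m+1)h=k-1-e.
\]

\emph{Step 3: arbitrary words.} Let $w'$ be the shortest prefix of $w$ after which both tokens are outside $H$. We show that $|w'|\ge k$ if $w'$ contains a strong letter. The lemma then follows: if $|w|\le k-1$, the prefix $w'$ consists of weak letters, and Step 1 shows that $|w'|=k-1$, so $w=w'$ and both tokens are in the store.

The two tokens never merge. So one of them is outside $H$ when the first strong letter is applied, and by Step 1 at least $e$ letters precede that letter. Write $w'=w_1cw_2$, where $c$ is the last strong letter of $w'$. Then $|w_1|\ge e$.

By the minimality of $w'$, one of the tokens is in $H$ after $w_1$. If $c$ were a loading letter, this token would go to $\theta$ and stay there throughout $w_2$, which is impossible. Hence $c=g_Y$ for some $Y$, and this token goes to $x_0$. The other token does not go to $x_0$, so after $c$ it is at $y_0$, at $z_0$, or in the store. Steps 1 and 2 give $|w_2|\ge k-1-e$. Consequently,
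\[
|w'|\ge e+1+(k-1-e)=k.\qedhere
\]
\end{proof}

\subsection{Alice wins}
Call a pair of tokens \emph{exposed} if at least one of them is in $H$, and \emph{running} if they are on different rings.

\begin{lemma}\label{lem:running}
Let a word $w$ of length at most $k-1$ be applied to a running pair with reading $t$. Then the tokens merge, or the pair becomes exposed, or it remains running and its reading becomes $t+d$ modulo $N$ for some $d\in\{0,\dots,k-1\}$.
\end{lemma}

\begin{proof}
The letter $r$ rotates the rings, and all other weak letters fix them pointwise. This settles the case where $w$ has no strong letter. Otherwise, the first strong letter of $w$ either merges the tokens or puts them on two distinct entrances. At most $k-2$ letters follow it, so by Lemma~\ref{lem:delay} the tokens end up merged or exposed.
\end{proof}

\begin{proposition}\label{prop:alice}
The automaton $\mG_{k,m}$ is an $A_k$-automaton.
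\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, it suffices to consider two tokens with Alice to move. The following cases cover all possibilities.

(a) \emph{The pair is exposed.} If both tokens are in $H$, any strong letter merges them. If one of them is at a state $q\notin H$, the letter $g_{\{q\}}$ does.

(b) \emph{The tokens are on the same ring.} Any loading letter merges them.

(c) \emph{The pair is running, with reading $t$.} If $t\ge N-k$, Alice merges the tokens with the letter $g_{\{p_t,p'_t\}}$. Otherwise she plays $r$. By Lemma~\ref{lem:running}, after Bob's reply the tokens are merged, or exposed, or running with a reading $t'$ such that $t<t'\le t+k\le N-1$. The reading cannot increase forever, so Alice eventually merges the tokens.

(d) \emph{The tokens are at $s_i$ and $s_j$.} Alice plays $\ell_{i,j}$, which makes the pair running. By Lemma~\ref{lem:running}, after Bob's reply the tokens are merged, or case (a) or (c) applies.

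(e) \emph{One token is at $s_i$ and the other is on a ring.} Alice plays $g_{\{s_i\}}$, which puts the tokens on two distinct entrances. By Lemma~\ref{lem:delay}, after Bob's reply the tokens are merged, or case (a) or (d) applies.
\end{proof}

\subsection{Bob delays}

\begin{proposition}\label{prop:bob}
We have $\len_k(\mG_{k,m})\ge(m-1)(N-k+2)$.
\end{proposition}

\begin{proof}
Mark the $m$ tokens on $s_1,\dots,s_m$. Call a position \emph{tidy} if every marked token is on one of these $m$ states or on a ring, and each ring holds at most one marked token. The initial position is tidy. We show that Bob can restore tidiness after every move of Alice, without merging or moving any marked tokens on the rings and without merging any other marked tokens.

If Alice plays $r$ or an exit letter, the position stays tidy, and Bob replies with the empty word.

If Alice plays $v$, Bob replies with $u^m$. If she plays $u$, he replies with $vu^{m-1}$. In both cases the marked tokens in the store stay within the range $s_0,\dots,s_{2m}$ and return to their places. The replies have length $m$, which is permitted because these letters exist only when $k>4m$.

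Suppose that Alice plays a strong letter. Afterwards every marked token is on one of $s_1,\dots,s_m$, on an entrance, or on $p_0$ or $p'_0$. Bob replies with the word
\[
(vu^m)^h\,(f_{i,j,l})^e
\]
of length $(m+1)h+e=k-1$. Each factor $vu^m$ fixes $s_1,\dots,s_m$ and $y_0$. For $0\le t<h$, it takes $x_t$ to $x_{t+1}$ and $z_t$ to $z_{t+1}$. So the first part of the reply takes the entrances to the gates, and the second part takes the gates to $s_i$, $s_j$ and $s_l$. The whole reply fixes the rings and $s_1,\dots,s_m$ pointwise. There are at most $m$ marked tokens, so Bob can choose $i,j,l$ such that the marked tokens on the entrances arrive at distinct states holding no marked token. The resulting position is tidy.

It remains to count the moves. In a tidy position there are no marked tokens in $H$, and there is at most one on each ring. Hence the only letters of Alice that can merge marked tokens are the letters $g_Y$ with $Y=\{p_t,p'_t\}$ and $t\ge N-k$. Such a letter does so only if both states of $Y$ hold marked tokens, and then it reduces their number by exactly one.

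Tokens enter the rings only through loading letters, and every strong letter removes from the rings all tokens that were there before it. So the two tokens on $Y$ were loaded together, with reading $0$, by the previous strong letter. Bob plays neither $r$ nor strong letters. Thus Alice has played a loading letter, then $r$ at least $N-k$ times, and then $g_Y$. These groups of at least $N-k+2$ moves are disjoint for different merges, and $m-1$ merges are needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, put $m:=\lfloor n/18\rfloor$. Since $n\ge100$, we have $m\ge(n-17)/18\ge0.83\,n/18$. It follows that
\[
\frac{m^2}{2}\ge\frac{n^2}{1000}\ge k\qquad\text{and}\qquad\frac{m^3}{2}\ge\frac{n^3}{25000}.
\]
Take $\mG_{k,m}$ with exactly $n$ states. By Propositions~\ref{prop:alice} and~\ref{prop:bob},
\[
G_k(n)\ge(m-1)(N-k+2)\ge(m-1)\Bigl(\frac{m^2}{2}+m+2\Bigr)\ge\frac{m^3}{2}.\qedhere
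\]
\end{proof}

\section{Conclusion and future work}

The order of $G_k(n)$ is now known for $2\le k\le n^2/1000$, where it is cubic, and for $k\ge\binom n2$, where it is linear. The case $k=1$ is the \v{C}ern\'y problem. The argument of Pin and Frankl applies to all values of $k$ alike, and Theorem~\ref{thm:main} shows that it is sharp up to a constant factor already for $k=2$. Hence any proof of a subcubic bound on reset thresholds must use a step that fails when an opponent may insert one letter after each move.

We have not tried to optimize the constants. The transition to \eqref{eq:collapse} seems more interesting than their exact values.

\begin{question}
Is it true that, for every $\varepsilon>0$, we have $G_k(n)=\Omega(n^3)$ uniformly for $2\le k\le(1-\varepsilon)\binom n2$?
\end{question}

The lower bound for binary automata deteriorates as $k$ grows, whereas the uniform bound uses a growing alphabet.

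\begin{question}
Is there a fixed alphabet over which $A_n$-automata with $n$ states can have $n$-games of length $\Omega(n^3)$?
\end{question}

Finally, it remains open whether $A_k$-automata have reset threshold $O(n^2)$ for fixed $k\ge2$. By Theorem~\ref{thm:binary}, such a bound cannot be proved by bounding the length of the game.

\end{document}
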